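\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\bd}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}
\newcommand{\set}[1]{\left\{#1\right\}}

\title[Conormal chords from a discrete action]{A finite-dimensional proof of the chord conjecture for conormal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

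\begin{document}

\begin{abstract}
Bro\'ci\'c, Cant and Shelukhin showed that the conormal Legendrian of a closed submanifold of a closed manifold has a Reeb chord for every contact form on the cosphere bundle. We give a short proof of their theorem which uses only calculus and textbook mod $2$ homology. The chord is a limit of critical points of Riemann sums for the Hamiltonian action, and these critical points are detected by a degree argument.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $\alpha$ be a contact form on a closed manifold $Y$, with Reeb vector field $R$, and let $\Lambda\subset Y$ be a closed Legendrian submanifold. A \emph{Reeb chord} of $\Lambda$ is a flow line $[0,T]\to Y$ of $R$ with $T>0$ and with both ends on $\Lambda$. The chord conjecture, which goes back to Arnol'd \cite{Arn86}, predicts that such a flow line always exists.

Mohnke \cite{Moh01} settled the case of boundaries of subcritical Weinstein domains, and Hutchings and Taubes \cite{HT11,HT13} settled dimension three. More recently the conjecture has been proved for all Legendrians in the cosphere bundles of certain manifolds, among them products of spheres and compact rank one symmetric spaces; see \cite{GZ26,BC26,She26}.

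This paper concerns the cosphere bundle $S^{*}M=(T^{*}M\setminus 0_{M})/\R_{+}$ of an arbitrary closed manifold, with its standard contact structure. For a submanifold $N\subset M$, write $\nu^{*}N$ for the set of covectors based on $N$ which annihilate $TN$. The rays in $\nu^{*}N$ form a Legendrian $\Lambda_{N}\subset S^{*}M$. Our purpose is to give an elementary proof of the main theorem of \cite{BCS25}.

\begin{theorem}[Bro\'ci\'c--Cant--Shelukhin]\label{thm:main}
Let $M$ be a closed manifold and let $N\subset M$ be a non-empty closed submanifold of positive codimension. Then $\Lambda_{N}$ has a Reeb chord for every contact form defining the standard contact structure of $S^{*}M$.
\end{theorem}

The same conclusion follows for any Legendrian isotopic to $\Lambda_{N}$: extend the isotopy to a contact isotopy and pull back the contact form.

Here is the idea of the proof. A contact form is encoded by a Hamiltonian $H$ on $T^{*}M$ which is homogeneous of degree two in the fibers, and the chords correspond to the critical points of the action $\int p\,dq-H\,dt$ with positive critical value. We replace the action by its Riemann sum:
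\begin{equation*}
\sA_{k}(q,p)=\sum_{i=0}^{k-1}\Big(\ip{p_{i},\exp_{q_{i}}^{-1}(q_{i+1})}-\frac{1}{k}H(q_{i},p_{i})\Big).
\end{equation*}
This is a function on a vector bundle over the finite-dimensional manifold $\sP_{k}$ of broken geodesics $(q_{0},\dots,q_{k})$ from $N$ to $N$. There are three steps.

The first step is topological. We find $0<\epsilon<\ell$ so that, for infinitely many $k$, no compactly supported deformation of $\sP_{k}$ pushes all paths of Riemannian energy at least $\epsilon$ up to energy at least $\ell$. Such a deformation would cover the long paths by short ones with degree one. This would make the homotopy fiber of $N\to M$ acyclic mod $2$, which is impossible since $\dim N<\dim M$.

The second step shows that, for large such $k$, the function $\sA_{k}$ has a critical value in a fixed interval $[a,b]$ with $a>0$. The point is that the fiberwise maximum of $\sA_{k}$ is comparable to the Riemannian energy, whether or not $H$ is convex. If there were no such critical value, we could flow a section of the bundle upwards and project it to $\sP_{k}$, and obtain a deformation of the forbidden kind.

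The third step lets $k\to\infty$. The critical points of $\sA_{k}$ are Euler polygons for Hamilton's equations, and a subsequence of them converges to a chord.

Let us compare this with earlier work. The only previous proof of Theorem \ref{thm:main} in full generality that we know of is the original one. It identifies the positive wrapped Floer cohomology of $\nu^{*}N$ with a relative homology of the path space, over the integers and with local coefficients, and then applies a twisted Hurewicz theorem. We neither use nor reprove that isomorphism. Holomorphic curves, transversality, orientations and local systems play no role below. What we keep from \cite{BCS25} is the source of the final contradiction, namely a path fibration together with the fact that $N$ carries no homology in degree $\dim M$. For Riemannian contact forms the theorem is due to Grove \cite{Gro73}; other special cases are surveyed in \cite{BCS25}.

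Our tools also have precedents. Finite-dimensional reductions of the action in the spirit of broken geodesics were introduced by Chaperon \cite{Cha84} and Laudenbach--Sikorav \cite{LS85}, and were applied to periodic orbits in cotangent bundles by Gol\'e \cite{Gol94} and Viterbo \cite{Vit97}. Those reductions are exact, whereas $\sA_{k}$ is the explicit approximation underlying the symplectic Euler method \cite{HLW06}. The second step is a finite-dimensional relative of the minimax argument of Hofer and Viterbo \cite{HV88}, and pinching $H$ between Riemannian Hamiltonians is a familiar device; see, e.g., \cite{MS11}. Lemma \ref{lemma:degree} is Hopf's classical observation on maps of degree one. The contribution here is to combine the degree argument on the homotopy fiber with action bounds that survive the limit $k\to\infty$.

\subsection{Input from algebraic topology}
\label{sec:input}

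All homology and cohomology groups are singular, with coefficients in $\F_{2}$. We use the following two standard facts.

\begin{itemize}
\item[(T1)] Let $\sR\to M$ be a Hurewicz fibration over a connected manifold. The preimage of a contractible subset of $M$ is homotopy equivalent to the fiber \cite[\S4.3]{Hat02}. If the fiber has the homology of a point, then $\HH_{*}(\sR)\cong\HH_{*}(M)$, by the Leray--Serre spectral sequence \cite[Theorem 5.1]{McC01}.
\item[(T2)] Let $V$ be a $d$-manifold without boundary. For compact $K\subset V$, let $\mu_{K}\in\HH_{d}(V,V\setminus K)$ be the fundamental class. Every class in $\HH_{j}(V)$ equals $\mu_{K}\cap u$ for some compact $K$ and some $u\in\HH^{d-j}(V,V\setminus K)$. This is the surjectivity in Poincar\'e duality \cite[Theorem 3.35]{Hat02}.
\end{itemize}

\subsection{Plan of the paper}
\label{sec:plan}

The three steps occupy \S\ref{sec:topology}, \S\ref{sec:action} and \S\ref{sec:limit}. They are put together in \S\ref{sec:conclusion}.

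\section{Proofs}
\label{sec:proofs}

After passing to components, we assume that $M$ and $N$ are connected. Fix a Riemannian metric on $M$ and a number $\rho>0$ smaller than its injectivity radius. When $\dist(x,y)<\rho$, write $w(x,y)=\exp_{x}^{-1}(y)\in T_{x}M$.

\subsection{Deformations of the space of broken geodesics}
\label{sec:topology}

Let $\sP$ be the space of continuous paths $[0,1]\to M$ with both ends on $N$, with the uniform topology. As in \cite[\S16]{Mil63}, let $\sP_{k}\subset\sP$ consist of the paths $q$ whose restriction to each interval $[i/k,(i+1)/k]$ is a geodesic of length less than $\rho$. The vertices $q_{i}=q(i/k)$ identify $\sP_{k}$ with an open subset of the closed manifold:
\begin{equation*}
Q_{k}=N\times M^{k-1}\times N.
\end{equation*}
Note that $\sP_{m}\subset\sP_{k}$ when $m$ divides $k$. Throughout, $\tau=1/k$. The \emph{energy} of $q\in\sP_{k}$ is:
\begin{equation*}
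\sE(q)=\frac{1}{2}\int_{0}^{1}\abs{\dot q}^{2}dt=\frac{1}{2\tau}\sum_{i=0}^{k-1}\dist(q_{i},q_{i+1})^{2}.
\end{equation*}
The length of $q$ is at most $\sqrt{2\sE(q)}$, and $\set{\sE\le r}\subset\sP_{k}$ is compact if $2r\tau<\rho^{2}$.

By a \emph{deformation} of $\sP_{k}$ we mean a homotopy of continuous maps $f_{s}:\sP_{k}\to\sP_{k}$, $s\in[0,1]$, such that $f_{0}=\id$ and all $f_{s}$ equal the identity outside one compact set.

\begin{prop}\label{prop:topology}
There are numbers $0<\epsilon<\ell$ and an integer $m\ge1$ with the following property. If $k$ is a multiple of $m$ and $f_{s}$ is a deformation of $\sP_{k}$, then some $q\in\sP_{k}$ satisfies $\sE(q)\ge\epsilon$ and $\sE(f_{1}(q))<\ell$.
\end{prop}

\subsubsection{The homotopy fiber}

Fix a contractible open subset $B\subset N$ and set:
\begin{equation*}
\sF=\set{\gamma\in\sP:\gamma(0)\in B}.
\end{equation*}

\begin{lemma}\label{lemma:fiber}
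The reduced homology of $\sF$ is non-zero.
\end{lemma}
\begin{proof}
The space $\sR$ of all paths in $M$ ending on $N$ deformation retracts onto $N$. The map $\gamma\mapsto\gamma(0)$ is a Hurewicz fibration $\sR\to M$, and $\sF$ is the preimage of $B$. If $\sF$ had the homology of a point, (T1) would give $\HH_{*}(N)\cong\HH_{*}(M)$. In degree $\dim M$ the left side is $0$ and the right side is $\F_{2}$.
\end{proof}

\begin{lemma}\label{lemma:square}
Suppose that a map $g:W\to\sF$ is homotopic in $\sP$ to a map whose values are paths contained in $N$. Then $g$ is null-homotopic in $\sF$.
\end{lemma}
\begin{proof}
Let $g_{s}$ be the homotopy, with $g_{0}=g$, and put $G_{x}(s,t)=g_{s}(x)(t)$ for $x\in W$. The map $G_{x}:[0,1]^{2}\to M$ sends the three sides $t=1$, $s=1$ and $t=0$ into $N$. Let $\beta(r)$, $r\in[0,1]$, run along these three sides from $(0,1)$ to $(0,0)$. Each path:
\begin{equation*}
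t\mapsto G_{x}(t\beta(r))
\end{equation*}
starts at $g(x)(0)\in B$ and ends on $N$, so it lies in $\sF$. For $r=0$ it is $g(x)$, and for $r=1$ it is a constant path in $B$. Now contract $B$.
\end{proof}

\subsubsection{Maps of degree one}

\begin{lemma}\label{lemma:degree}
Let $Q$ be a closed manifold, let $f:Q\to Q$ be homotopic to the identity, and let $V\subset Q$ be open. Then $f_{*}:\HH_{*}(f^{-1}(V))\to\HH_{*}(V)$ is surjective.
\end{lemma}
\begin{proof}
Write a given class as $\mu_{K}\cap u$, using (T2). Set $W=f^{-1}(V)$ and $L=f^{-1}(K)$. Then $L$ is compact and $f$ maps $(W,W\setminus L)$ to $(V,V\setminus K)$. Under excision, $\mu_{L}$ and $\mu_{K}$ are the images of $[Q]$ in $\HH_{*}(Q,Q\setminus L)$ and $\HH_{*}(Q,Q\setminus K)$. Since $f_{*}[Q]=[Q]$, we have $f_{*}\mu_{L}=\mu_{K}$. Therefore $f_{*}(\mu_{L}\cap f^{*}u)=\mu_{K}\cap u$.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:topology}}

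Choose $\epsilon>0$ so that all points within distance $\sqrt{2\epsilon}$ of $N$ lie in a tubular neighborhood $U$ of $N$.

By Lemma \ref{lemma:fiber} there is a non-zero reduced homology class $\zeta$ of $\sF$. It is carried by a compact, hence equicontinuous, set of paths. Choose $m$ so that each of these paths $\gamma$ maps each interval $[i/m,(i+1)/m]$ to a set of diameter less than $\rho/2$. The broken geodesic $\bar\gamma\in\sP_{m}$ with vertices $\gamma(i/m)$ then satisfies $\dist(\gamma(t),\bar\gamma(t))<\rho$ for all $t$. The homotopy $\exp_{\gamma(t)}(s\,w(\gamma(t),\bar\gamma(t)))$ fixes the endpoints, so $\zeta$ is also carried by a compact subset of $\sF\cap\sP_{m}$. Choose $\ell>\epsilon$ larger than the maximum of $\sE$ on this subset.

Now let $k$ be a multiple of $m$. Since $\sP_{m}\subset\sP_{k}$, the class $\zeta$ is carried by:
\begin{equation*}
V=\set{q\in\sP_{k}:q_{0}\in B\text{ and }\sE(q)<\ell}\subset\sF,
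\end{equation*}
which is open in $Q_{k}$. Extend the deformation $f_{s}$ to $Q_{k}$ by the identity, and let $W=f_{1}^{-1}(V)\subset\sP_{k}$. By Lemma \ref{lemma:degree}, $\zeta$ is in the image of the map on homology induced by $f_{1}|_{W}:W\to\sF$. In particular, $f_{1}|_{W}$ is not null-homotopic in $\sF$.

Suppose that $\sE<\epsilon$ everywhere on $W$. Then all paths in $W$ are contained in $U$. The map $f_{1}|_{W}$ is homotopic in $\sP$ to the inclusion of $W$, via $f_{s}$. Retracting $U$ onto $N$ then moves all of these paths into $N$. By Lemma \ref{lemma:square}, $f_{1}|_{W}$ is null-homotopic in $\sF$, a contradiction. Thus some $q\in W$ has $\sE(q)\ge\epsilon$, and $\sE(f_{1}(q))<\ell$ because $f_{1}(q)\in V$.\qed

\subsection{The discrete action}
\label{sec:action}

\subsubsection{The Hamiltonian}
\label{sec:hamiltonian}

Changing the sign of the contact form $\alpha$ on a component of $S^{*}M$ merely reverses the chords there. We may therefore identify $\alpha$ with the restriction of $p\,dq$ to a fiberwise star-shaped hypersurface $\Sigma\subset T^{*}M$. Define $H:T^{*}M\to[0,\infty)$ by $H|_{\Sigma}=1/2$ and $H(q,rp)=r^{2}H(q,p)$ for $r\ge0$. This function is $C^{1}$, and it is smooth and positive away from the zero section. By homogeneity and compactness there is $C\ge1$ such that:
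\begin{equation}\label{eq:pinching}
C^{-1}\abs{p}^{2}\le 2H\le C\abs{p}^{2}\qquad\text{and}\qquad\abs{\bd_{p}H}^{2}\le 2CH.
\end{equation}

The Hamiltonian vector field $X_{H}=(\bd_{p}H,-\bd_{q}H)$ restricts to the Reeb vector field on $\Sigma$. It suffices to find a solution $z:[0,1]\to T^{*}M$ of:
\begin{equation}\label{eq:chord}
\dot z=X_{H}(z),\qquad z(0),z(1)\in\nu^{*}N,\qquad H(z)>0.
\end{equation}
Indeed, $T=\sqrt{2H(z)}$ is then a positive constant. Writing $z=(q,p)$, homogeneity shows that $t\mapsto(q(t/T),p(t/T)/T)$, $t\in[0,T]$, is a Reeb chord of $\Lambda_{N}=\Sigma\cap\nu^{*}N$.

\subsubsection{Comparison with the energy}

Let $\pi:\sZ_{k}\to\sP_{k}$ be the vector bundle whose fiber over $q$ consists of the tuples $p=(p_{0},\dots,p_{k-1})$ with $p_{i}\in T^{*}_{q_{i}}M$. Abbreviate $z_{i}=(q_{i},p_{i})$ and $w_{i}=w(q_{i},q_{i+1})$. The \emph{discrete action} is the $C^{1}$ function:
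\begin{equation*}
\sA_{k}:\sZ_{k}\to\R,\qquad \sA_{k}(q,p)=\sum_{i=0}^{k-1}\big(\ip{p_{i},w_{i}}-\tau H(z_{i})\big).
\end{equation*}
It tends to $-\infty$ as $\abs{p}\to\infty$, uniformly in $q$. Let $\sigma$ be the section of $\pi$ given by $p_{i}=w_{i}/(C\tau)$, where the metric identifies vectors with covectors.

\begin{lemma}\label{lemma:comparison}
For all $(q,p)\in\sZ_{k}$ we have:
\begin{equation}\label{eq:comparison}
\sA_{k}(q,p)\le C\sE(q)\qquad\text{and}\qquad\sA_{k}(\sigma(q))\ge C^{-1}\sE(q).
\end{equation}
At a point where the derivative of $\sA_{k}$ along the fiber vanishes, we have:
\begin{equation}\label{eq:fiber-critical}
w_{i}=\tau\,\bd_{p}H(z_{i})\qquad\text{and}\qquad\sA_{k}(q,p)=\tau\sum_{i}H(z_{i})\ge C^{-1}\sE(q).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:pinching}, the $i$th summand of $\sA_{k}$ lies between:
\begin{equation*}
\ip{p_{i},w_{i}}-\frac{C\tau}{2}\abs{p_{i}}^{2}\qquad\text{and}\qquad\ip{p_{i},w_{i}}-\frac{\tau}{2C}\abs{p_{i}}^{2}.
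\end{equation*}
The second expression is at most $C\abs{w_{i}}^{2}/(2\tau)$, and the first equals $\abs{w_{i}}^{2}/(2C\tau)$ along $\sigma$. Summing gives \eqref{eq:comparison}. The first equation in \eqref{eq:fiber-critical} says that $\bd\sA_{k}/\bd p_{i}=0$. It implies $\ip{p_{i},w_{i}}=2\tau H(z_{i})$ by Euler's identity, and $\abs{w_{i}}^{2}/(2\tau)\le C\tau H(z_{i})$ by \eqref{eq:pinching}. Summing gives the rest.
\end{proof}

\subsubsection{Existence of critical points}

With $\epsilon,\ell,m$ as in Proposition \ref{prop:topology}, set $a=\epsilon/C$ and $b=C\ell$. These numbers are positive and do not depend on $k$.

\begin{prop}\label{prop:critical}
For every sufficiently large multiple $k$ of $m$, the function $\sA_{k}$ has a critical value in $[a,b]$.
\end{prop}
\begin{proof}
Take $k$ so large that $\set{\sE\le Cb}$ is compact, and let $K\subset\sP_{k}$ be a compact neighborhood of this set. Suppose that the closed set $S=\sA_{k}^{-1}([a,b])$ contains no critical point.

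Every $y\in S$ then has a neighborhood carrying a smooth vector field $\xi_{y}$ with $d\sA_{k}(\xi_{y})>1$. If $\sE(\pi(y))\le Cb$, we take the neighborhood inside $\pi^{-1}(K)$. If $\sE(\pi(y))>Cb$, then the derivative along the fiber is non-zero at $y$, by \eqref{eq:fiber-critical}, and we take $\xi_{y}$ tangent to the fibers. Use a partition of unity to patch these fields together with the zero field on the complement of $S$. The result is a smooth vector field $\xi$ on $\sZ_{k}$ such that:
\begin{itemize}
\item[(i)] $d\sA_{k}(\xi)\ge0$ everywhere, and $d\sA_{k}(\xi)\ge1$ on $S$;
\item[(ii)] $\xi$ is tangent to the fiber over each $q\notin K$.
\end{itemize}

By (ii), each trajectory of $\xi$ stays either in one fiber or in $\pi^{-1}(K)$. By (i), $\sA_{k}$ is bounded below along it in forward time, so $p$ stays bounded. Hence the flow $\varphi_{t}$ of $\xi$ exists for all $t\ge0$. The maps:
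\begin{equation*}
f_{s}=\pi\circ\varphi_{sb}\circ\sigma,\qquad s\in[0,1],
\end{equation*}
equal the identity outside $K$, and so they form a deformation of $\sP_{k}$.

Let $\sE(q)\ge\epsilon$. Then $\sA_{k}(\sigma(q))\ge a$ by \eqref{eq:comparison}, and therefore $\sA_{k}(\varphi_{b}(\sigma(q)))\ge b$ by (i). Using \eqref{eq:comparison} again, $\sE(f_{1}(q))\ge b/C=\ell$. This holds for every such $q$, contradicting Proposition \ref{prop:topology}.
\end{proof}

\subsection{Passing to the limit}
\label{sec:limit}

\begin{prop}\label{prop:limit}
If $\sA_{k}$ has a critical value in $[a,b]$ for infinitely many $k$, then \eqref{eq:chord} has a solution with $a\le H(z)\le b$.
\end{prop}

The proof takes up the rest of this subsection. For each such $k$ fix a critical point $(q,p)$ with value in $[a,b]$. All estimates below are for large $k$, and they are uniform in $k$ and in the index $i$.

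Set $\delta_{i}=\tau\abs{p_{i}}$. By \eqref{eq:pinching} and \eqref{eq:fiber-critical}, we have $\dist(q_{i},q_{i+1})\le C\delta_{i}$ and $\tau\sum\abs{p_{i}}^{2}\le 2Cb$. The latter bound and the Cauchy--Schwarz inequality give:
\begin{equation}\label{eq:l2}
\max_{i}\delta_{i}\le\sqrt{2Cb\tau}\qquad\text{and}\qquad\min_{i}\abs{p_{i}}\le\sum_{i}\delta_{i}\le\sqrt{2Cb}.
\end{equation}
In particular, the distances between consecutive vertices tend to zero.

\subsubsection{The discrete Hamilton equations}

In normal coordinates centered at any point of $M$, the geodesic equation gives $\exp_{x}(v)=x+v-\frac{1}{2}\Gamma_{x}(v,v)+O(\abs{v}^{3})$, and the Christoffel symbols $\Gamma_{x}$ vanish at $x=0$. Thus the second order Taylor polynomial of $w(x,y)$ at $(0,0)$ is $y-x$, and so:
\begin{equation}\label{eq:taylor}
\bd_{x}w=-\id+O(\abs{x}^{2}+\abs{y}^{2}),\qquad\bd_{y}w=\id+O(\abs{x}^{2}+\abs{y}^{2}).
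\end{equation}
The constants are uniform, since the normal charts are parametrized by the compact bundle of orthonormal frames. Moreover $w(x,0)=-x$, because geodesics through the origin are straight lines.

Fix $0<i<k$. Work in normal coordinates centered at $q_{i}$, and in the induced coordinates on $T^{*}M$. The equation $\bd\sA_{k}/\bd q_{i}=0$ reads:
\begin{equation*}
p_{i-1}\circ\bd_{y}w(q_{i-1},q_{i})+p_{i}\circ\bd_{x}w(q_{i},q_{i+1})=\tau\,\bd_{q}H(z_{i}).
\end{equation*}
Together with \eqref{eq:fiber-critical} and \eqref{eq:taylor}, this yields:
\begin{equation}\label{eq:euler}
\begin{aligned}
q_{i}-q_{i-1}&=\tau\,\bd_{p}H(z_{i-1}),\\
p_{i}-p_{i-1}&=-\tau\,\bd_{q}H(z_{i})+O\big(\delta_{i-1}^{2}\abs{p_{i-1}}+\delta_{i}^{2}\abs{p_{i}}\big).
\end{aligned}
\end{equation}

\subsubsection{A uniform bound on the momenta}

By homogeneity, $\tau\,\bd_{q}H(z_{i})=O(\delta_{i}\abs{p_{i}})$. In our chart the Euclidean and Riemannian norms agree at $q_{i}$, and they differ by a factor $1+O(\delta_{i-1})$ at $q_{i-1}$. Hence \eqref{eq:euler} provides a constant $c$ such that the Riemannian norms satisfy:
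\begin{equation*}
\big|\abs{p_{i}}-\abs{p_{i-1}}\big|\le c\,\delta_{i-1}\abs{p_{i-1}}+c\,\delta_{i}\abs{p_{i}}.
\end{equation*}
For large $k$, all $c\,\delta_{i}$ are at most $1/2$, by \eqref{eq:l2}. Therefore:
\begin{equation*}
\abs{p_{i}}\le\frac{1+c\,\delta_{i-1}}{1-c\,\delta_{i}}\abs{p_{i-1}}\le e^{2c(\delta_{i-1}+\delta_{i})}\abs{p_{i-1}},
\end{equation*}
and the same holds with $i$ and $i-1$ exchanged. Iterate in both directions from an index where $\abs{p_{i}}$ is smallest. By \eqref{eq:l2} we obtain:
\begin{equation}\label{eq:sup}
\max_{i}\abs{p_{i}}\le e^{4c\sum_{i}\delta_{i}}\min_{i}\abs{p_{i}}=O(1).
\end{equation}

\subsubsection{Convergence}

By \eqref{eq:sup}, all $z_{i}$ lie in a fixed compact subset of $T^{*}M$, and $\delta_{i}=O(\tau)$. Equation \eqref{eq:euler} now gives $z_{i}-z_{i-1}=O(\tau)$. Since $X_{H}$ is uniformly continuous on compact sets, it then gives:
\begin{equation}\label{eq:step}
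z_{i}-z_{i-1}=\tau X_{H}(z_{i})+o(\tau).
\end{equation}
Embed $T^{*}M$ properly in a Euclidean space. Near the points $z_{i}$ the embedding has uniformly bounded first and second derivatives in our charts, so \eqref{eq:step} also holds in the ambient space.

Consider the piecewise linear curve which passes through $z_{i}$ at time $i\tau$ and is constant on $[1-\tau,1]$. These curves are uniformly bounded and uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a curve $z:[0,1]\to T^{*}M$. Summing \eqref{eq:step} and passing to the limit, we get:
\begin{equation*}
z(t)=z(0)+\int_{0}^{t}X_{H}(z(s))\,ds.
\end{equation*}
Thus $\dot z=X_{H}(z)$. In particular $H(z)$ is constant, and \eqref{eq:fiber-critical} shows that:
\begin{equation*}
H(z)=\lim\tau\sum_{i}H(z_{i})=\lim\sA_{k}(q,p)\in[a,b].
\end{equation*}

It remains to check the boundary conditions. Vary $q_{0}$ and $q_{k}$ along $N$, using normal coordinates centered at these points. Since $(q,p)$ is critical, the covectors:
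\begin{equation*}
\begin{aligned}
-p_{0}\circ\bd_{x}w(q_{0},q_{1})+\tau\,\bd_{q}H(z_{0})&=p_{0}+O(\tau),\\
p_{k-1}\circ\bd_{y}w(q_{k-1},q_{k})&=p_{k-1}+O(\tau)
\end{aligned}
\end{equation*}
annihilate $T_{q_{0}}N$ and $T_{q_{k}}N$, respectively. Hence $z_{0}$ and $z_{k-1}$ lie within $O(\tau)$ of the closed set $\nu^{*}N$, and so $z(0),z(1)\in\nu^{*}N$. This proves Proposition \ref{prop:limit}.\qed

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:conclusion}

By Proposition \ref{prop:critical}, the function $\sA_{k}$ has a critical value in $[a,b]$ for infinitely many $k$. Proposition \ref{prop:limit} then gives a solution of \eqref{eq:chord}. By \S\ref{sec:hamiltonian}, it rescales to a Reeb chord of $\Lambda_{N}$, of length between $\sqrt{2a}$ and $\sqrt{2b}$.\qed

\end{document}
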